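\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\ind}{ind}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\dnw}{\mathbin{\downarrow}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Refinement monoids and dimension monoids]
{Representation of refinement monoids by dimension monoids of lattices}
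\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{dimension monoid} $\Dim L$ of a lattice~$L$ is the universal
commutative monoid in which the intervals of~$L$ can be measured,
additively along chains and invariantly under transposition. We
establish the following results:
\begin{itemize}
\item The dimension monoid of \emph{every} lattice is a refinement
monoid.

\item Every \emph{countable} conical refinement monoid is the dimension
monoid of a countable modular lattice with zero.

\item There is a conical refinement monoid of cardinality~$\aleph_1$
that is not the dimension monoid of any lattice.
\end{itemize}
Therefore, \emph{a countable commutative monoid is the dimension monoid
of a lattice if and only if it is a conical refinement monoid}, and the
cardinality bound is sharp. This settles the refinement problem and the
representation problem for dimension monoids, which go back to
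Wehrung's work of 1998.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

John von Neumann attached to every continuous geometry a dimension
function, which is additive along chains and takes the same value on
transposed intervals. Wehrung~\cite{WDim} turned these two properties
into a presentation, and thus associated with an arbitrary lattice~$L$ a
conical commutative monoid~$\Dim L$, its \emph{dimension monoid}
(Definition~\ref{D:Dim}). This invariant contains two classical ones.
Its maximal semilattice quotient is the semilattice of compact
congruences of~$L$. For a von~Neumann regular ring~$R$, the dimension
monoid of the lattice of principal right ideals of~$M_2(R)$ is the
monoid~$V(R)$ of isomorphism classes of finitely generated projective
right $R$-modules.

It is proved in~\cite{WDim} that~$\Dim L$ has the refinement property
if~$L$ is modular, and also if~$L$ has no infinite bounded chain. The
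case of an arbitrary lattice was left open there, and we know of no
later solution. We settle it in Theorem~\ref{T:Ref}:

\begin{quote}\em
The dimension monoid of every lattice is a refinement monoid.
\end{quote}

The converse question asks which conical refinement monoids are
dimension monoids. It is the lattice-theoretical form of the realization
problem for regular rings, surveyed by Ara~\cite{Ara}. Results on that
problem give positive answers for the positive cones of dimension groups
of cardinality at most~$\aleph_1$ (Goodearl and Handelman~\cite{GoHa}),
for distributive semilattices of cardinality at most~$\aleph_1$
(Wehrung~\cite{WAl1}), and for finitely generated monoids (Ara, Bosa,
and Pardo~\cite{ABP}); see~\cite{ABCPV} for recent work. For lattices we
solve the whole countable case (Theorem~\ref{T:Repr}):

\begin{quote}\em
Every countable conical refinement monoid is the dimension monoid of a
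countable modular lattice with zero.
\end{quote}

In particular, the dimension monoid of a modular lattice need not be
separative (Corollary~\ref{C:NonSep}). Our lattices are not sectionally
complemented, and we do not solve the realization problem for rings.

In the negative direction, Wehrung's solution of the Congruence Lattice
Problem~\cite{WCLP}, as improved by R\r{u}\v{z}i\v{c}ka~\cite{Ruz},
gives a distributive semilattice of cardinality~$\aleph_2$ that is not a
dimension monoid. No semilattice of cardinality~$\aleph_1$ can serve as
a counterexample, by~\cite{WAl1}. We prove in Theorem~\ref{T:Aleph1}
that nevertheless \emph{there is a conical refinement monoid of
cardinality~$\aleph_1$ that is not the dimension monoid of any lattice}.

Our starting point is Wehrung's construction of Banaschewski functions
in \cite[Section~4]{WBan}. There, a finite ordered decomposition of the
unit of a countable complemented modular lattice is refined again and
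again, and each element is read off against the chain of partial joins.
The limit is a Boolean algebra on which the dimension is a V-measure,
and Vaught's Theorem shows that this measured algebra is unique. In
Section~\ref{S:Repr} we run that argument backwards: successive
refinements produce the measured Boolean algebra from the monoid alone,
and we build the lattice around it from the isomorphisms given by
Vaught's Theorem. The other two theorems come from reading one chain off
against another. Without modularity this creates error terms, which we
control in Section~\ref{S:Def}. With modularity it defines an index,
which is the obstruction used in Section~\ref{S:Aleph1}.

Several ingredients are borrowed. The combination of V-measures with
Vaught's Theorem is also the way in which countable conical refinement
monoids are represented by Boolean inverse semigroups in~\cite{WBIS}.
Gluing Boolean powers of~$M_3$ in order to force projectivities is an
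idea of Schmidt~\cite{Schm}. Our monoid of cardinality~$\aleph_1$ is a
condensate in the sense of Gillibert and Wehrung~\cite{GiWe}, built from
a monoid studied by Ara and Goodearl~\cite{ArGo} and a variant of it.

\section{Basic concepts}\label{S:Basic}

Finite sets count as countable, and~$\ZZ^+$ is the set of non-negative
integers. All monoids are commutative and written additively. A monoid
is \emph{conical}, if $\alpha+\beta=0$ implies $\alpha=\beta=0$. It is a
\emph{refinement monoid}, if whenever
$\alpha_1+\alpha_2=\beta_1+\beta_2$ there are elements~$\gamma_{st}$
with $\alpha_s=\gamma_{s1}+\gamma_{s2}$ and
$\beta_t=\gamma_{1t}+\gamma_{2t}$ for all $s,t\in\{1,2\}$. The same then
holds for sums with more terms. We write $\alpha\leq\beta$, if~$\alpha$
is a summand of~$\beta$. We write $\zeta\ll\alpha$, and we say
that~$\alpha$ \emph{absorbs}~$\zeta$, if $\alpha+\zeta=\alpha$. The
elements absorbed by~$\alpha$ form a submonoid. Furthermore,
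$\zeta\ll\alpha\leq\beta$ implies $\zeta\ll\beta$; in particular, $\ll$
is transitive.

For general lattice theory see~\cite{Birk,GLT2}. We put
$L\dnw a:=\{x\in L\mid x\leq a\}$. An interval $[a,b]$ is
\emph{trivial}, if $a=b$. The intervals $[a\wedge b,a]$ and
$[b,a\vee b]$ are \emph{transposed} to each other. A \emph{subdivision}
of $[a,b]$ is a finite chain $a=x_0\leq\dots\leq x_n=b$, and its
\emph{pieces} are the intervals $[x_{s-1},x_s]$. A subdivision is
\emph{painted}, if each piece is given one of the colors red and blue.

\begin{definition}\label{D:Dim}
A \emph{measure} on a lattice~$L$ is a map~$\nu$ from the intervals
of~$L$ to a monoid such that
\begin{itemize}
\item[(D0)] $\nu(a,a)=0$;
\item[(D1)] $\nu(a,c)=\nu(a,b)+\nu(b,c)$ for $a\leq b\leq c$;
\item[(D2)] $\nu(a\wedge b,a)=\nu(b,a\vee b)$.
\end{itemize}
The \emph{dimension monoid} $\Dim L$ is defined by generators
$\Delta(a,b)$, for $a\leq b$ in~$L$, and the relations stating
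that~$\Delta$ is a measure.
\end{definition}

Thus every measure factors through a homomorphism defined on~$\Dim L$.
Sending an interval to the congruence that it generates is a measure
with values in $(\Con L,\vee)$. Hence~$\Dim L$ is conical, and
$\Delta(I)=0$ only if~$I$ is trivial.

A \emph{word} is a finite formal sum~$w$ of intervals, and~$\Delta(w)$
is its value in~$\Dim L$. A \emph{move} replaces, inside a word, one
side of an instance of (D0), (D1), or (D2) by the other side. Two words
have the same value exactly when finitely many moves lead from one to
the other.

A set of intervals is \emph{closed}, if it contains all trivial
intervals, and all subintervals and transposes of its members. Unions of
closed sets are closed, and the intervals collapsed by a congruence form
a closed set. We denote by~$\langle I\rangle$ the least closed set
containing an interval~$I$. We use Dilworth's description of congruences
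in the following form; see \cite[Chapter~10]{CrDi} or
\cite[Section~III.1]{GLT2}.

\begin{lemma}\label{L:Dilw}
Let~$\cS$ be a closed set of intervals. The congruence generated
by~$\cS$ collapses an interval~$I$ if and only if~$I$ has a subdivision
with all pieces in~$\cS$.
\end{lemma}

In a modular lattice, the map $x\mapsto x\vee b$ is an isomorphism from
$[a\wedge b,a]$ onto $[b,a\vee b]$. It sends each subinterval to a
transposed interval, so it preserves every measure. We shall also need
Birkhoff's theorem on two chains \cite[Section~III.7]{Birk}.

\begin{lemma}\label{L:Birk}
Let $x_0\leq\dots\leq x_m$ and $y_0\leq\dots\leq y_n$ be subdivisions of
the same interval in a modular lattice. Then
 \[
 X\mapsto x_0\vee\bigvee\{x_s\wedge y_t\mid(s,t)\in X\}
 \]
is a lattice homomorphism on the lattice of all lower subsets of
$\{1,\dots,m\}\times\{1,\dots,n\}$.
\end{lemma}

\section{Defects of intervals}\label{S:Def}

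In this section and the next, $L$ is an arbitrary lattice.

\begin{definition}
An interval $[u,v]$ is a \emph{defect} with \emph{pivot}~$c$, if
$u\wedge c=v\wedge c$ and $u\vee c=v\vee c$. Its \emph{lower side} is
then $[u\wedge c,c]$, and its \emph{upper side} is $[c,u\vee c]$.
\end{definition}

The lattice~$L$ is modular exactly when all defects are trivial. A
defect with a trivial side is trivial. Every subinterval of a defect is
a defect with the same pivot and the same sides. The next two lemmas are
a form of the modular law for~$\Delta$ from~\cite{WDim}.

\begin{lemma}\label{L:Abs}
If~$S$ is a side of a defect~$D$, then $\Delta(D)\ll\Delta(S)$.
\end{lemma}

\begin{proof}
Let $D=[u,v]$ have pivot~$c$. The lower side~$S$ is transposed both to
$[u,u\vee c]$ and to $[v,u\vee c]$, so $\Delta(S)=\Delta(D)+\Delta(S)$.
The case of the upper side is dual.
\end{proof}

\begin{lemma}\label{L:Three}
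Let $x\leq y$ and~$c$ be elements of~$L$. Put $u:=x\vee(y\wedge c)$ and
$v:=y\wedge(x\vee c)$. Then $x\leq u\leq v\leq y$, and
\begin{enumerate}
\item $[x,u]$ is transposed to $[x\wedge c,y\wedge c]$;
\item $[u,v]$ is a defect with sides $[y\wedge c,c]$ and $[c,x\vee c]$;
\item $[v,y]$ is transposed to $[x\vee c,y\vee c]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequalities, (1), and~(3) are immediate. For~(2), observe that
$y\wedge c\leq u\wedge c\leq v\wedge c\leq y\wedge c$, and dually.
\end{proof}

\begin{lemma}\label{L:Transp}
Let~$I$ and~$J$ be transposed intervals. There is an isotone map
$\tau\colon I\to J$, preserving both endpoints, such that for all
$x\leq y$ in~$I$,
 \[
 \Delta(x,y)=\Delta(\tau x,\tau y)+\Delta(D)
 \]
for some defect~$D$ with a side contained in~$J$.
\end{lemma}

\begin{proof}
By duality we may assume that $I=[a\wedge b,a]$ and $J=[b,a\vee b]$. Put
$\tau x:=x\vee b$ and apply Lemma~\ref{L:Three} with $c:=b$. The
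interval $[x\wedge b,y\wedge b]$ is trivial, and the side $[b,x\vee b]$
lies in~$J$.
\end{proof}

For a closed set~$\cS$, let~$\partial\cS$ be the congruence generated by
all defects that have a side in~$\cS$. For an interval~$I$, we put
$\partial I:=\partial\langle I\rangle$. The following lemma is the main
point of this section.

\begin{lemma}\label{L:Split}
Let~$\cS$ be closed and let~$D$ be a defect. If a side of~$D$ has a
subdivision with all pieces in~$\cS$, then~$\partial\cS$ collapses~$D$.
\end{lemma}

\begin{proof}
We argue by induction on the number~$n$ of pieces, for lower and upper
sides simultaneously. By duality, it suffices to perform the induction
step for a lower side. So let $D=[u,v]$ have pivot~$c$, and let
 \[
 u\wedge c=v\wedge c=d_0\leq d_1\leq\dots\leq d_n=c
 \]
have all its pieces in~$\cS$. Put $u_i:=u\vee d_i$ and
$v_i:=v\vee d_i$. Then $[u_0,v_0]=D$ and $u_n=v_n$. Hence it suffices to
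prove, for $i<n$, that if~$\partial\cS$ collapses $[u_{i+1},v_{i+1}]$,
then it collapses $[u_i,v_i]$.

Apply Lemma~\ref{L:Three} to $u_i\leq v_i$ and $d:=d_{i+1}$. This
subdivides $[u_i,v_i]$ into three pieces. The third one is transposed to
$[u_{i+1},v_{i+1}]$, so it is collapsed. The second one is a defect with
side $[v_i\wedge d,d]\subseteq[d_i,d_{i+1}]$, so it is collapsed as
well. The first one is transposed to $E:=[u_i\wedge d,v_i\wedge d]$.

Each endpoint~$e$ of~$E$ satisfies $d_i\leq e\leq c\wedge v_i$, whence
$e\wedge v=d_0$ and $e\vee v=v_i$. Therefore~$E$ is a defect with
pivot~$v$ and upper side $[v,v_i]$. This side has the subdivision
$v_0\leq\dots\leq v_i$, with fewer than~$n$ pieces. Each piece
$[v_j,v_{j+1}]$ is transposed to the subinterval
$[v_j\wedge d_{j+1},d_{j+1}]$ of $[d_j,d_{j+1}]$, so it belongs
to~$\cS$. By the induction hypothesis, $\partial\cS$ collapses~$E$.
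\end{proof}

\begin{proposition}\label{P:Partial}
The map $I\mapsto\partial I$ is a measure with values in
$(\Con L,\vee)$. Furthermore, if~$\partial I$ collapses an interval~$J$,
then $\Delta(J)\ll\Delta(I)$.
\end{proposition}

\begin{proof}
Condition (D0) holds because defects with a trivial side are trivial,
and (D2) holds because transposed intervals generate the same closed
set. For (D1), let~$I$ be subdivided into two pieces~$I'$ and~$I''$.
Clearly $\partial I'\vee\partial I''\leq\partial I$. The congruence
generated by the closed set
$\cS:=\langle I'\rangle\cup\langle I''\rangle$ collapses~$I$, thus every
member of~$\langle I\rangle$. By Lemmas~\ref{L:Dilw} and~\ref{L:Split},
$\partial I\leq\partial\cS=\partial I'\vee\partial I''$.

For the second statement, put $\gamma:=\Delta(I)$. Let~$\cA$ be the set
of those intervals all of whose subintervals~$K$ satisfy
$\Delta(K)\ll\gamma$. We check that~$\cA$ is closed; only transposes
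need an argument. Let~$K$ be a subinterval of a transpose of some
$J\in\cA$. By Lemma~\ref{L:Transp}, $\Delta(K)=\Delta(K')+\Delta(D)$,
where~$K'$ and a side~$S$ of the defect~$D$ are contained in~$J$. As
$\Delta(K')\ll\gamma$ and $\Delta(D)\ll\Delta(S)\ll\gamma$, we get
$\Delta(K)\ll\gamma$.

Every $S\in\langle I\rangle$ satisfies $\Delta(S)\leq\gamma$. By
Lemma~\ref{L:Abs}, every defect with such a side belongs to~$\cA$.
Hence, by Lemma~\ref{L:Dilw}, every interval~$J$ collapsed
by~$\partial I$ has a subdivision with pieces in~$\cA$, and so
$\Delta(J)\ll\gamma$.
\end{proof}

\section{Refinement in dimension monoids}\label{S:Ref}

\begin{theorem}\label{T:Ref}
The dimension monoid of every lattice is a refinement monoid.
\end{theorem}

By Proposition~\ref{P:Partial}, $\partial$ induces a homomorphism
$\alpha\mapsto\partial\alpha$ from~$\Dim L$ to $(\Con L,\vee)$.
Let~$N(\alpha)$ be the submonoid of~$\Dim L$ generated by the
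elements~$\Delta(J)$, where~$J$ is collapsed by~$\partial\alpha$.

\begin{lemma}\label{L:N}
For all $\alpha,\beta\in\Dim L$, the equality
$N(\alpha+\beta)=N(\alpha)+N(\beta)$ holds, and~$\alpha$ absorbs every
element of~$N(\alpha)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:Dilw}, an interval collapsed by
$\partial\alpha\vee\partial\beta$ has a subdivision each of whose pieces
is collapsed by~$\partial\alpha$ or by~$\partial\beta$. This gives the
equality. It also reduces the second statement to the case where
$\alpha=\Delta(I)$, which is Proposition~\ref{P:Partial}.
\end{proof}

A \emph{painted subdivision of a word}~$w$ consists of a painted
subdivision of each term of~$w$. Its \emph{weights} $\rho_1$
and~$\rho_2$ are the sums of the dimensions of its red pieces and of its
blue pieces, respectively. We say that~$w$ \emph{carries} a pair
$(\beta_1,\beta_2)$ of elements of~$\Dim L$, if~$w$ has a painted
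subdivision whose weights satisfy
 \[
 \beta_t\in\rho_t+N(\Delta(w))\,,\quad\text{for each }t\in\{1,2\}\,.
 \]

\begin{lemma}\label{L:Carry}
Words with the same value carry the same pairs.
\end{lemma}

\begin{proof}
It suffices to consider a single move, from~$w$ to~$w'$. Put
$N:=N(\Delta(w))=N(\Delta(w'))$. This monoid contains~$\Delta(D)$ for
every defect~$D$ with a side contained in a term of~$w$ or of~$w'$.
Given a painted subdivision of~$w$, we construct one of~$w'$ such that
each old weight is the corresponding new weight plus an element of~$N$.
The terms not affected by the move keep their subdivisions.

Inserting or deleting a trivial interval changes no weight. If $[a,b]$
and $[b,c]$ are merged into $[a,c]$, we concatenate their subdivisions.

Suppose that $[a,c]$, with subdivision $(x_s)$, is split into $[a,b]$
and $[b,c]$. We subdivide these by $(x_s\wedge b)$ and $(x_s\vee b)$,
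and we keep the color of the $s$th piece in both. By
Lemma~\ref{L:Three},
 \[
 \Delta(x_{s-1},x_s)=\Delta(x_{s-1}\wedge b,x_s\wedge b)
 +\Delta(x_{s-1}\vee b,x_s\vee b)+\Delta(D_s)\,,
 \]
where~$D_s$ is a defect with side $[x_s\wedge b,b]\subseteq[a,b]$. Thus
$\Delta(D_s)\in N$.

Finally, if an interval is replaced by a transpose, we transport its
painted subdivision by the map~$\tau$ of Lemma~\ref{L:Transp}. The error
terms again belong to~$N$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:Ref}}]
Let $\alpha_1+\alpha_2=\beta_1+\beta_2$ in~$\Dim L$. Choose words~$w_s$
and~$w'_t$ with values~$\alpha_s$ and~$\beta_t$. Painting~$w'_1$ red
and~$w'_2$ blue shows that $w'_1+w'_2$ carries $(\beta_1,\beta_2)$. By
Lemma~\ref{L:Carry}, so does $w_1+w_2$. Let~$\rho_{s1}$ and~$\rho_{s2}$
be the weights of the resulting painted subdivision of~$w_s$. Then
$\alpha_s=\rho_{s1}+\rho_{s2}$, and by Lemma~\ref{L:N} there are
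$\zeta_{st}\in N(\alpha_s)$ such that
 \[
 \beta_t=\rho_{1t}+\rho_{2t}+\zeta_{1t}+\zeta_{2t}\,,
 \quad\text{for each }t\in\{1,2\}\,.
 \]
Put $\gamma_{st}:=\rho_{st}+\zeta_{st}$. Then
$\gamma_{1t}+\gamma_{2t}=\beta_t$, while
$\gamma_{s1}+\gamma_{s2}=\alpha_s+\zeta_{s1}+\zeta_{s2}=\alpha_s$, again
by Lemma~\ref{L:N}.
\end{proof}

If~$L$ is modular, then $N(\alpha)=\{0\}$ for all~$\alpha$. So
Lemma~\ref{L:Carry} contains the following fact, known
from~\cite{WDim}.

\begin{corollary}\label{C:Mod}
If~$L$ is modular and $\Delta(I)=\beta_1+\beta_2$, then~$I$ has a
painted subdivision with weights~$\beta_1$ and~$\beta_2$.
\end{corollary}

\section{Dimension monoids of countable modular lattices}\label{S:Repr}

The goal of this section is the following converse of
Theorem~\ref{T:Ref}.

\begin{theorem}\label{T:Repr}
Every countable conical refinement monoid is isomorphic to the dimension
monoid of a countable modular lattice with zero.
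\end{theorem}

Fix a countable conical refinement monoid~$M$. Let~$B$ be a generalized
Boolean algebra, that is, a relatively complemented distributive lattice
with zero. A map $\mu\colon B\to M$ is \emph{additive}, if $\mu(0)=0$
and $\mu(x\vee y)=\mu(x)+\mu(y)$ for disjoint~$x$ and~$y$. We identify
such a map with the measure $[x,y]\mapsto\mu(y\setminus x)$. It is a
\emph{V-measure}, if in addition it vanishes only at~$0$, and every
equation $\mu(z)=\alpha+\beta$ is \emph{realized} by a partition
$z=x\vee y$ with $\mu(x)=\alpha$ and $\mu(y)=\beta$. The following lemma
is due to Dobbertin~\cite{Dobb}.

\begin{lemma}\label{L:VMeas}
There are a countable generalized Boolean algebra~$B$ and a surjective
V-measure $\mu\colon B\to M$.
\end{lemma}

\begin{proof}
We form an increasing union of finite generalized Boolean algebras with
compatible additive maps that are nonzero on all atoms. There are two
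kinds of steps. The first adjoins a new atom, with a prescribed nonzero
value. The second realizes an equation $\mu(z)=\alpha+\beta$. If $z_1$,
\dots, $z_k$ are the atoms below~$z$, refinement gives
$\mu(z_s)=\alpha_s+\beta_s$ with $\sum_s\alpha_s=\alpha$ and
$\sum_s\beta_s=\beta$. We split~$z_s$ into two atoms, with
values~$\alpha_s$ and~$\beta_s$, whenever both are nonzero. An equation
that is realized at some stage remains so. Only countably many steps are
ever required, so all of them can be performed in a single sequence.
As~$M$ is conical, $\mu$ vanishes only at~$0$.
\end{proof}

We fix such a pair $(B,\mu)$. Vaught's Theorem
\cite[Theorem~1.1.3]{Pier}, applied as in \cite[Section~4]{WBan}, says
that two countable Boolean algebras with $M$-valued V-measures that
agree at the unit are isomorphic as measured algebras. This gives the
next lemma.

\begin{lemma}\label{L:Vaught}
If $a,b\in B$ and $\mu(a)=\mu(b)$, then there is a $\mu$-preserving
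isomorphism from $B\dnw a$ onto $B\dnw b$.
\end{lemma}

Let~$K_0$ and~$K_1$ be bounded lattices whose intersection~$F$ is a
principal filter of~$K_0$ and a principal ideal of~$K_1$. Their
\emph{gluing} is the union $K:=K_0\cup K_1$, ordered by the transitive
closure of the two orderings. It is a lattice, with~$K_0$ as an ideal
and~$K_1$ as a filter, and it is modular if~$K_0$ and~$K_1$ are (Hall
and Dilworth~\cite{HaDi}). Every interval of~$K$ has a subdivision whose
pieces lie in~$K_0$ or in~$K_1$.

\begin{lemma}\label{L:Glue}
Measures $\nu_0$ on~$K_0$ and~$\nu_1$ on~$K_1$, with values in the same
monoid, that agree on~$F$ have a common extension to a measure on~$K$.
\end{lemma}

\begin{proof}
Write $F=[s,t]$. For $x\leq y$ with $x\in K_0$ and $y\in K_1$, pick
$z\in F\cap[x,y]$ and put $\nu(x,y):=\nu_0(x,z)+\nu_1(z,y)$. This equals
$\nu_0(x,x\vee s)+\nu_1(x\vee s,y)$, so it does not depend on~$z$. It
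agrees with~$\nu_0$ if $y\in F$, and with~$\nu_1$ if $x\in F$. We thus
obtain a common extension~$\nu$, which satisfies (D0) and (D1) by the
freedom in the choice of~$z$.

For (D2), the only new case is that of a pair $a\in K_0$, $b\in K_1$, in
either order. Put $b':=b\wedge t$ and $a':=a\vee b'$. Both belong
to~$F$. Furthermore, $a\wedge b'=a\wedge b$, $a'\wedge b=b'$, and
$a'\vee b=a\vee b$. Hence
 \begin{align*}
 \nu(a\wedge b,a)&=\nu_0(b',a')=\nu_1(b',a')=\nu(b,a\vee b)\,,\\
 \nu(a\wedge b,b)&=\nu_0(a\wedge b,b')+\nu_1(b',b)
 =\nu_0(a,a')+\nu_1(a',a\vee b)=\nu(a,a\vee b)\,.\qedhere
 \end{align*}
\end{proof}

The following lattices are our building blocks.

\begin{lemma}\label{L:Block}
Let $c\leq e$ in~$B$ and put $A:=B\dnw e$. There are a countable bounded
modular lattice $G=G(e,c)$, elements $P,Q\in G$, and an $M$-valued
measure~$\nu$ on~$G$ such that:
\begin{enumerate}
\item each of $[0,P]$ and $[Q,1]$ is a copy of~$A$;

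\item each of $[0,Q]$ and $[P,1]$ consists of a copy of $A\dnw c$
followed by a copy of~$A$, the top of the first being the bottom of the
second;

\item $\nu$ restricts to~$\mu$ on each of these six copies;

\item there is an additive map $\delta\colon A\to\Dim G$, whose range
generates~$\Dim G$, such that in each of the six copies the interval
corresponding to $[0,x]$ has dimension~$\delta(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify~$A$ with the algebra of clopen subsets of its Stone space, and
let $M_3=\{0,p,q,r,1\}$ be the five-element modular non-distributive
lattice. Let~$H(c)$ be the lattice of all locally constant $M_3$-valued
functions whose values outside~$c$ lie in $\{0,p\}$. It is countable and
modular. For $f\leq g$ in~$H(c)$, choose a finite partition~$(x_s)$
of~$e$ such that~$f$ and~$g$ are constant on each~$x_s$, and put
 \[
 \nu(f,g):=\sum_s\bigl(h(g|_{x_s})-h(f|_{x_s})\bigr)\mu(x_s)\,,
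 \]
where~$h$ is the height function of~$M_3$. This is independent of the
partition, and it defines a measure.

Write~$xp$ for the function equal to~$p$ on~$x$ and to~$0$ elsewhere,
and define~$yq$ likewise for $y\leq c$. The elements $P_c:=ep$ and
$Q_c:=cq$ are complementary. The maps
 \[
 x\mapsto xp\,,\qquad x\mapsto Q_c\vee xp\,,\qquad
 y\mapsto yq\,,\qquad y\mapsto P_c\vee yq
 \]
are measure-preserving isomorphisms, from~$A$ onto $[0,P_c]$ and
$[Q_c,1]$, and from $A\dnw c$ onto $[0,Q_c]$ and $[P_c,1]$,
respectively. Put $\delta(x):=\Delta(0,xp)$; this map is additive. For
nonzero $y\leq c$, the functions that are constant on~$y$ and zero
elsewhere form a copy of~$M_3$, all of whose prime intervals have
dimension~$\delta(y)$. Together with (D2), this shows that $[0,x]$ has
dimension~$\delta(x)$ in each of the four copies. Every interval
of~$H(c)$ can be subdivided into pieces that are transposed either to
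such prime intervals or to intervals $[0,xp]$. Hence the range
of~$\delta$ generates $\Dim H(c)$.

Now let~$G$ be the gluing of~$H(c)$ and a disjoint copy of~$H(e)$, in
which the filter $[Q_c,1]$ of the first is identified with the ideal
$[0,P_e]$ of the second, both being copies of~$A$. Extend the measures
by Lemma~\ref{L:Glue}, and put $P:=P_c$ and $Q:=Q_e$. An element
of~$H(e)$ above~$P$ is above $P_c\vee Q_c=P_e$. Dually, an element
of~$H(c)$ below~$Q$ is below $P_e\wedge Q_e=Q_c$. This gives~(2). The
maps~$\delta$ of the two parts coincide in~$\Dim G$, because of the
common copy of~$A$, and the other statements follow.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:Repr}}]
Enumerate as $(a_n,b_n)$, for $n<\omega$, all pairs of elements of~$B$
with $\mu(a_n)=\mu(b_n)$. Put $e_0:=0$ and
$e_{n+1}:=e_n\vee a_n\vee b_n$, so that~$B$ is the union of the ideals
$B_n:=B\dnw e_n$.

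We construct countable bounded modular lattices~$L_n$, each an ideal of
the next, with compatible $M$-valued measures. Each~$L_n$ has a
distinguished principal filter, which is a measure-preserving copy
of~$B_n$. Put $L_0:=B_0$. We obtain~$L_{n+1}$ from~$L_n$ by three
gluings.
\begin{itemize}
\item[(a)] Glue a copy of~$B_{n+1}$ on top of~$L_n$, identifying its
ideal~$B_n$ with the distinguished filter of~$L_n$.

\item[(b)] Glue $G':=G(e_{n+1},b_n)$ on top of the result, identifying
its ideal $[0,P]$ with the filter~$B_{n+1}$ added in~(a).

\item[(c)] Glue $G'':=G(e_{n+1},a_n)$ on top of the result, identifying
its ideal $[0,Q]$ with the filter $[P,1]$ of~$G'$. The former is
$B\dnw a_n$ followed by~$B_{n+1}$, and the latter is $B\dnw b_n$
followed by~$B_{n+1}$. We use an isomorphism given by
Lemma~\ref{L:Vaught} on the first part, and the identity on the second.
\end{itemize}
The distinguished filter of~$L_{n+1}$ is the filter $[Q,1]$ of~$G''$.
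All identifications preserve measures, so Lemma~\ref{L:Glue} extends the
measure of~$L_n$ to~$L_{n+1}$.

The union~$L$ of the~$L_n$ is a countable modular lattice with zero, and
its measure induces a homomorphism $\nu\colon\Dim L\to M$. For
$x\in B_n$, let $\delta_n(x)\in\Dim L$ be the dimension of $[0,x]$ in
the distinguished filter of~$L_n$.

Let $\delta',\delta''\colon B_{n+1}\to\Dim L$ be the maps given by
Lemma~\ref{L:Block}(4) for~$G'$ and~$G''$. By~(a) and~(b), $\delta'$
extends~$\delta_n$. The second part of the identification in~(c) gives
$\delta'=\delta''=\delta_{n+1}$, and the first part gives
$\delta''(a_n)=\delta'(b_n)$. Hence the~$\delta_n$ combine into an
additive map $\delta\colon B\to\Dim L$ with $\nu\circ\delta=\mu$, and
$\mu(a)=\mu(b)$ implies $\delta(a)=\delta(b)$. Its range
generates~$\Dim L$, because every interval of~$L$ can be subdivided into
pieces lying in the lattices added in (a)--(c).

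As~$\mu$ is surjective, there is a unique map
$\sigma\colon M\to\Dim L$ with $\sigma\circ\mu=\delta$. Given
$\alpha,\beta\in M$, choose~$z$ with $\mu(z)=\alpha+\beta$ and realize
this equation by a partition of~$z$. The additivity of~$\delta$ yields
$\sigma(\alpha+\beta)=\sigma(\alpha)+\sigma(\beta)$. So~$\sigma$ is a
homomorphism. It is surjective, and $\nu\circ\sigma$ is the identity.
Therefore $\Dim L\cong M$.
\end{proof}

\begin{corollary}\label{C:Char}
For a countable commutative monoid~$M$, the following are equivalent:
\begin{enumerate}
\item $M$ is the dimension monoid of a lattice;
\item $M$ is the dimension monoid of a countable modular lattice with
zero;
\item $M$ is a conical refinement monoid.
\end{enumerate}
\end{corollary}

A monoid is \emph{separative}, if $2\alpha=\alpha+\beta=2\beta$ implies
$\alpha=\beta$.

\begin{corollary}\label{C:NonSep}
Every countable conical monoid embeds into the dimension monoid of a
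countable modular lattice. In particular, such a dimension monoid need
not be separative.
\end{corollary}

\begin{proof}
Every countable conical monoid embeds into a countable conical
refinement monoid (Wehrung~\cite{WEmb}; see also
\cite[Section~1]{Ara}), to which Theorem~\ref{T:Repr} applies. The
monoid defined by one generator~$\alpha$ and the relation
$2\alpha=3\alpha$ is conical and not separative.
\end{proof}

\section{Indices and a non-representable monoid}\label{S:Aleph1}

We now show that countability cannot be dropped.

\begin{theorem}\label{T:Aleph1}
There is a conical refinement monoid of cardinality~$\aleph_1$ that is
not isomorphic to the dimension monoid of any lattice.
\end{theorem}

Let $E:=\ZZ^+a\oplus\ZZ^+b$ be the free commutative monoid on two
letters~$a$ and~$b$. For $n\in\{1,2\}$, let~$R_n$ be the disjoint union
of~$E$ and the set of all pairs $(k,l)$, where $k\in(\ZZ^+)^n$ is
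nonzero and $l\in\ZZ$. Define $\kappa\colon R_n\to(\ZZ^+)^n$ and
$\lambda\colon R_n\to\ZZ$ by
 \[
 \kappa(ia+jb):=0\,,\quad\lambda(ia+jb):=i+j\,,\quad
 \kappa(k,l):=k\,,\quad\lambda(k,l):=l\,.
 \]
We extend the addition of~$E$ by putting
$x+y:=(\kappa(x)+\kappa(y),\lambda(x)+\lambda(y))$ whenever~$x$ or~$y$
lies outside~$E$. Then~$R_n$ is a monoid, and~$\kappa$ and~$\lambda$ are
homomorphisms. The monoid~$R_1$ appears in~\cite{ArGo}. Its element
$c:=(1,0)$ satisfies
 \begin{equation}\label{Eq:cab}
 c+a=c+b\,.
 \end{equation}

\begin{lemma}\label{L:Rn}
The monoid~$R_n$ is a conical refinement monoid in which no nonzero
element is absorbed.
\end{lemma}

\begin{proof}
Conicality is clear. An absorbed element~$z$ satisfies $\kappa(z)=0$ and
$\lambda(z)=0$, so $z=0$.

Let $x_1+x_2=y_1+y_2$. If this sum is in~$E$, we refine in~$E$.
Otherwise, choose a refinement~$(k_{st})$ in~$(\ZZ^+)^n$ of the image of
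the equation under~$\kappa$. By symmetry we may assume that
$k_{11}\neq0$. We first find~$z_{12}$, $z_{21}$, $z_{22}$ with
$\kappa(z_{st})=k_{st}$, $x_2=z_{21}+z_{22}$, and $y_2=z_{12}+z_{22}$.
If $k_{22}=0$, take $z_{22}:=0$, $z_{21}:=x_2$, and $z_{12}:=y_2$.
Otherwise take $z_{22}:=(k_{22},l)$ with
$l:=\min\{\lambda(x_2),\lambda(y_2)\}$. The values of~$\lambda$ required
for~$z_{12}$ and~$z_{21}$ are then non-negative, so these elements
exist. In both cases, $z_{11}:=(k_{11},\lambda(x_1)-\lambda(z_{12}))$
completes the refinement.
\end{proof}

Let $\iota_1,\iota_2\colon R_1\to R_2$ be the embeddings that fix~$E$
and send $(k,l)$ to $((k,0),l)$ and to $((0,k),l)$, respectively. We
define homomorphisms
 \begin{align*}
 f_1&\colon R_1\to R_1\times\ZZ^+\,,&x&\mapsto(x,\kappa(x))\,,\\
 f_2&\colon R_1\to\ZZ^+\times R_1\,,&x&\mapsto(\kappa(x),x)\,,\\
 g_1&\colon R_1\times\ZZ^+\to R_2\,,&(x,k)&\mapsto\iota_1(x)+k\iota_2(c)\,,\\
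 g_2&\colon\ZZ^+\times R_1\to R_2\,,&(k,x)&\mapsto k\iota_1(c)+\iota_2(x)\,.
 \end{align*}
Both $g_1\circ f_1$ and $g_2\circ f_2$ fix~$E$ and send $(k,l)$ to
$((k,k),l)$, so they are equal.

Consider the families~$m$, indexed by
$(\omega\cup\{\infty\})\times(\omega_1\cup\{\infty\})$, such that
 \[
 m_{\infty\infty}\in R_1\,,\quad m_{i\infty}\in R_1\times\ZZ^+\,,\quad
 m_{\infty j}\in\ZZ^+\times R_1\,,\quad m_{ij}\in R_2
 \]
for all $i\in\omega$ and $j\in\omega_1$. A \emph{support} of~$m$ is a
pair $(U,V)$ of finite sets, $U\subseteq\omega$ and
$V\subseteq\omega_1$, such that for all $i\in\omega$ and
$j\in\omega_1$,
 \begin{equation}\label{Eq:Supp}
 \begin{aligned}
 i\notin U\ &\Longrightarrow\ m_{i\infty}=f_1(m_{\infty\infty})
 \text{ and }m_{ij}=g_2(m_{\infty j})\,,\\
 j\notin V\ &\Longrightarrow\ m_{\infty j}=f_2(m_{\infty\infty})
 \text{ and }m_{ij}=g_1(m_{i\infty})\,.
 \end{aligned}
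 \end{equation}
Let~$M$ be the monoid, under componentwise addition, of all families
that have a support. As $g_1\circ f_1=g_2\circ f_2$, the families with
support $(U,V)$ form a submonoid isomorphic to
 \begin{equation}\label{Eq:Prod}
 R_1\times(R_1\times\ZZ^+)^U\times(\ZZ^+\times R_1)^V\times
 R_2^{U\times V}\,,
 \end{equation}
and~$M$ is the directed union of these submonoids. Hence~$M$ is a
conical refinement monoid of cardinality~$\aleph_1$, in which no nonzero
element is absorbed.

Before proving that~$M$ is not representable, we introduce an index,
modeled on the index of a Fredholm operator. Let~$L$ be a modular
lattice with an $R_2$-valued measure~$\nu$. For an interval $J=[u,v]$
and $y\in L$, put $y^J:=u\vee(v\wedge y)$. By modularity, $(y^H)^J=y^J$
whenever $J\subseteq H$. For an interval $T=[y,y']$, put
 \[
 J|T:=[y^J,(y')^J]\,.
 \]
Both $J|T$ and $T|J$ are transposed to
$[(u\wedge y')\vee(v\wedge y),v\wedge y']$, so $\nu(J|T)=\nu(T|J)$. It
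follows that $\nu(J|T)$ is additive under subdivision of either
argument, and that it is a summand of both~$\nu(J)$ and~$\nu(T)$.

A painted subdivision is \emph{proper}, if
$\kappa(\nu(J))\in\ZZ^+\times\{0\}$ for each red piece~$J$, and
$\kappa(\nu(J))\in\{0\}\times\ZZ^+$ for each blue piece~$J$. A common
summand of the measures of a red piece and a blue piece then belongs
to~$E$.

\begin{definition}
The \emph{index} of two proper subdivisions~$\bx$ and~$\by$ of the same
interval is the element
 \[
 \ind(\bx,\by):=\sum_{J\text{ red},\ T\text{ blue}}\nu(J|T)
 -\sum_{J\text{ blue},\ T\text{ red}}\nu(J|T)
 \]
of the group $\ZZ a\oplus\ZZ b$, where~$J$ ranges over the pieces
of~$\bx$ and~$T$ over those of~$\by$.
\end{definition}

\begin{lemma}\label{L:Cocycle}
Any proper subdivisions~$\bx$, $\by$, $\bz$ of the same interval satisfy
 \[
 \ind(\bx,\bz)=\ind(\bx,\by)+\ind(\by,\bz)\,.
 \]
\end{lemma}

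\begin{proof}
We first determine the effect on $\ind(\bx,\bz)$ of three operations
on~$\bx$.

\emph{Subdividing} a piece, and giving its color to the new pieces, has
no effect, by additivity.

\emph{Repainting} a red piece~$J$ blue is allowed if $\nu(J)\in E$. It
subtracts $\sum_T\nu(J|T)=\nu(J)$ from the index. The opposite change
adds~$\nu(J)$.

\emph{Swapping} replaces three consecutive terms
$u\wedge v\leq u\leq u\vee v$ by $u\wedge v\leq v\leq u\vee v$. The
pieces $J:=[u\wedge v,u]$ and $K':=[u,u\vee v]$ are thus replaced by
$K:=[u\wedge v,v]$ and $J':=[v,u\vee v]$, where~$J'$ receives the color
of~$J$ and~$K$ that of~$K'$. We show that this has no effect. If the two
colors are equal, both chains arise by subdividing the same piece
$H:=[u\wedge v,u\vee v]$. Otherwise, by symmetry, let~$J$ be red and~$K$
blue. For $z\in H$ put
 \[
 \gamma(z):=\nu\bigl((z\wedge u)\vee(z\wedge v),z\bigr)\,.
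 \]
This interval is transposed to $[(z\wedge u)\vee v,z\vee v]$, which is
transposed to $[z\wedge u,(z\vee v)\wedge u]$. By this and the symmetric
observation,
 \[
 \gamma(z)=\nu\bigl(z\wedge u,(z\vee v)\wedge u\bigr)
 =\nu\bigl(z\wedge v,(z\vee u)\wedge v\bigr)\,.
 \]
So~$\gamma(z)$ is a summand of both~$\nu(J)$ and~$\nu(K)$, and it
belongs to~$E$. It vanishes at both endpoints of~$H$.

Let~$T$ be a piece of~$\bz$ and write $H|T=[z,z']$. Then
$J|T=[z\wedge u,z'\wedge u]$, while $J'|T=[z\vee v,z'\vee v]$ is
transposed to $[(z\vee v)\wedge u,(z'\vee v)\wedge u]$. Computing the
measure of $[z\wedge u,(z'\vee v)\wedge u]$ in two ways, and then
exchanging~$u$ and~$v$, we get
 \[
 \nu(J|T)+\gamma(z')=\gamma(z)+\nu(J'|T)\,,\qquad
 \nu(K|T)+\gamma(z')=\gamma(z)+\nu(K'|T)\,.
 \]
If~$T$ is blue, all terms of the first equation are in~$E$, and the swap
changes the contribution of~$T$ by
$\nu(J'|T)-\nu(J|T)=\gamma(z')-\gamma(z)$. If~$T$ is red, all terms of
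the second equation are in~$E$, and the change is
$\nu(K'|T)-\nu(K|T)=\gamma(z')-\gamma(z)$. The sum of these changes over
all~$T$ telescopes to zero.

Now let~$J_1$, \dots, $J_m$ and~$T_1$, \dots, $T_n$ be the pieces
of~$\bx$ and~$\by$. By Lemma~\ref{L:Birk}, each linear extension of
$\{1,\dots,m\}\times\{1,\dots,n\}$ gives a subdivision with one piece,
of measure $\nu(J_s|T_t)$, for each pair $(s,t)$. Give that piece the
color of~$J_s$. The two lexicographic orderings give subdivisions that
refine~$\bx$ and~$\by$, respectively. Any two linear extensions are
connected by exchanges of consecutive incomparable elements, and each
such exchange is a swap. We can therefore pass from~$\bx$ to a
refinement of~$\by$ without changing the index with~$\bz$. Finally we
repaint each piece $(s,t)$ in the color of~$T_t$. This subtracts exactly
$\ind(\bx,\by)$, and the resulting index is $\ind(\by,\bz)$.
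\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:Aleph1}}]
Suppose that $M=\Dim L$ for a lattice~$L$. By Lemma~\ref{L:Abs}, every
defect is trivial, so~$L$ is modular. The components of~$\Delta$ are
measures on~$L$; we denote them by $\nu_{\infty\infty}$,
$\nu_{i\infty}$, $\nu_{\infty j}$, and~$\nu_{ij}$. Fix a support
of~$\Delta(J)$ for each interval~$J$.

Let~$w_a$, $w_b$, $w_c$ be words whose values are the families with
support $(\varnothing,\varnothing)$ and with $(\infty,\infty)$-component
$a$, $b$, $c$, respectively. By~\eqref{Eq:cab}, there is a finite
sequence of moves from $w_c+w_a$ to $w_c+w_b$. Fix one, and let~$\cI$ be
the finite set of intervals occurring in it.

For $i\in\omega$, call a painted subdivision an \emph{$i$-chain},
if~$\nu_{i\infty}$ sends its red pieces into $R_1\times\{0\}$ and its
blue pieces into $\{0\}\times\ZZ^+$. Every interval~$I$ has an
$i$-chain. Indeed, by~\eqref{Eq:Prod} with $i\in U$, we can write
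$\Delta(I)=\beta_1+\beta_2$, where the $(i,\infty)$-components
of~$\beta_1$ and~$\beta_2$ lie in these two submonoids. It remains to
apply Corollary~\ref{C:Mod} and conicality.

Choose an $i$-chain~$\bx^i_I$ of each $I\in\cI$. Our moves provide
finitely many further $i$-chains. For a move (D1), we take the
concatenation of the chosen chains of the two parts. For a move (D2), we
take the image of the chosen chain of each of the two intervals under
the isomorphism onto the other. Let~$\cR_i$ be the finite set consisting
of the pieces of all these $i$-chains, together with the intervals $J|T$
for any two such pieces~$J$ and~$T$.

In the same way, for $j\in\omega_1$ we define \emph{$j$-chains}, whose
red pieces are sent by~$\nu_{\infty j}$ into $\ZZ^+\times\{0\}$ and
whose blue pieces are sent into $\{0\}\times R_1$. We choose
$j$-chains~$\by^j_I$, form the further $j$-chains provided by the moves,
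and define the finite set~$\cC_j$ like~$\cR_i$.

The set $\cI\cup\bigcup_{i\in\omega}\cR_i$ is countable, so there is
$j\in\omega_1$ outside the supports of all its members. The set
$\cI\cup\cC_j$ is finite, so there is $i\in\omega$ outside the supports
of all its members. Fix these indices and put $\nu:=\nu_{ij}$.
By~\eqref{Eq:Supp},
 \begin{equation}\label{Eq:Factor}
 \nu(J)=g_1(\nu_{i\infty}(J))\ \text{ for }J\in\cR_i\,,\qquad
 \nu(J)=g_2(\nu_{\infty j}(J))\ \text{ for }J\in\cC_j\,.
 \end{equation}
In particular, all the $i$-chains and $j$-chains that we formed are
proper for~$\nu$.

Let~$J$ and~$T$ be pieces of different colors in two of our $i$-chains.
Then $\nu_{i\infty}(J|T)$ is a summand of an element of $R_1\times\{0\}$
and of an element of $\{0\}\times\ZZ^+$. So it is zero, and
$\nu(J|T)=0$ by~\eqref{Eq:Factor}. Hence any two of our $i$-chains of
the same interval have index zero. The same holds for our $j$-chains. By
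Lemma~\ref{L:Cocycle}, the element
 \[
 \eps(I):=\ind(\bx^i_I,\by^j_I)\,,\quad\text{for }I\in\cI\,,
 \]
can therefore be computed from any of our $i$-chains and any of our
$j$-chains of~$I$.

Extend~$\eps$ additively to words. Our moves preserve~$\eps$. For (D0)
this is obvious. For (D1), compute with the concatenated chains, and
note that $J|T$ is trivial if~$J$ and~$T$ lie in different parts. For
(D2), compute with the transported chains, and use that the isomorphism
between transposed intervals preserves~$\nu$. Thus
$\eps(w_c)+\eps(w_a)=\eps(w_c)+\eps(w_b)$ in a group, and so
$\eps(w_a)=\eps(w_b)$.

Finally, let~$I$ be a term of~$w_a$ or of~$w_b$. Then
$x:=\nu_{\infty\infty}(I)$ belongs to~$E$. By~\eqref{Eq:Supp},
$\nu_{i\infty}(I)=(x,0)$, $\nu_{\infty j}(I)=(0,x)$, and $\nu(I)=x$.
Hence~$\nu_{i\infty}$ vanishes on the blue pieces of~$\bx^i_I$,
and~$\nu_{\infty j}$ vanishes on the red pieces of~$\by^j_I$.
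By~\eqref{Eq:Factor}, $\nu$ vanishes on all these pieces. It follows
that $\eps(I)=\sum_{J,T}\nu(J|T)=\nu(I)=x$. Summing over the terms, we
obtain $\eps(w_a)=a$ and $\eps(w_b)=b$, a contradiction.
\end{proof}

\section{Problems}\label{S:Pbs}

The lattices of Theorem~\ref{T:Repr} use a new layer for each relation,
and different layers are not made complementary to each other. A
positive solution of the realization problem for regular rings would
give more.

\begin{problem}
Is every countable conical refinement monoid the dimension monoid of a
\emph{sectionally complemented} modular lattice?
\end{problem}

For the same reason, our lattices have no unit as a rule. The dimension
monoid of a bounded lattice has the order-unit~$\Delta(0,1)$, and it is
presented by relations that hold below that element.

\begin{problem}
Which countable conical refinement monoids are dimension monoids of
\emph{bounded} lattices?
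\end{problem}

The proof of Theorem~\ref{T:Aleph1} rests on the failure of cancellation
in~\eqref{Eq:cab}. By~\cite{GoHa}, there is no counterexample of
cardinality~$\aleph_1$ among the positive cones of dimension groups.

\begin{problem}
Is every \emph{cancellative} conical refinement monoid of
cardinality~$\aleph_1$ the dimension monoid of a lattice?
\end{problem}

\end{document}
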